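\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\Sh}{E_{\mathrm{sh}}}

\title{Reconfiguration of Nowhere-zero Flows over Small Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $G$ and a finite abelian group $A$. Call $G$ \emph{$A$-flow-connected} if each of its nowhere-zero $A$-flows can be turned into each other one by repeatedly changing the values on a single cycle, never creating a zero. Cranston, Li, Su, Wang, and Xu proved that 4-edge-connected graphs have this property when $|A|\ge 5{,}251{,}339$. Goel has since given the bound $3024$, valid for all 2-edge-connected graphs.

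We show that every 4-edge-connected graph is $A$-flow-connected whenever $|A|\ge 4$, which is best possible. We prove the same for integer $k$-flows whenever $k\ge4$. We also show that every 2-edge-connected graph is $A$-flow-connected whenever $|A|=8$ or $|A|\ge 12$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph, possibly with loops and parallel edges, and fix a reference orientation of $G$. A \emph{circulation} assigns elements of an abelian group to the edges so that inflow equals outflow at every vertex. For a finite abelian group $A$, an \emph{$A$-flow} is an $A$-valued circulation that is nowhere zero. A \emph{$k$-flow} is an integer circulation $f$ with $0<|f(e)|<k$ for every edge $e$. Two flows are \emph{adjacent} if they agree outside one cycle, and \emph{equivalent} if a sequence of adjacent flows joins them. The graph $G$ is \emph{$A$-flow-connected} if all its $A$-flows are equivalent, and \emph{$k$-flow-connected} if all its $k$-flows are.

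The study of when flows exist was started by Tutte~\cite{tutte}. Jaeger~\cite{jaeger} proved that 4-edge-connected graphs have $A$-flows when $|A|\ge4$, and that 2-edge-connected graphs have them when $|A|\ge8$. Seymour~\cite{seymour} lowered $8$ to $6$. The reconfiguration question is due to Esperet et al.~\cite{esperet}, who showed that 2-edge-connected graphs are $A$-flow-connected when $A=\Z_2^8$ or $|A|\ge1.15\times10^{694}$. Cranston et al.\ obtained a much smaller bound under a stronger hypothesis.

\begin{thmA}[{\cite[Theorem 6.1]{clswx}}]\label{thmA}
Every $4$-edge-connected graph is $A$-flow-connected when $|A|\ge5{,}251{,}339$.
\end{thmA}

They also conjectured the following statement, which was recently proved by Goel.

\begin{thmA}[{\cite[Theorem 1.1]{goel}}]\label{thmB}
A graph with all degrees even is $A$-flow-connected when $|A|\ge4$, and $k$-flow-connected when $k\ge4$.
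\end{thmA}

In other work, Goel showed that all 2-edge-connected graphs are $A$-flow-connected when $|A|\ge3024$, and for some smaller groups such as $\Z_{55}$. He also showed that they are $k$-flow-connected for some odd $k$, such as $729$. We quote these results from the summary in~\cite[Section 1]{goel}. As far as we know, $3024$ is the best previous bound even for 4-edge-connected graphs.

\subsection*{Our Contributions}

Our main result gives the optimal bound in Theorem~\ref{thmA}. It also contains Theorem~\ref{thmB}, since a graph with all degrees even has no odd edge-cut.

\begin{theorem}\label{main}
Let $G$ be a graph with no edge-cut of size $1$ or $3$; for example, let $G$ be $4$-edge-connected. Then $G$ is $A$-flow-connected whenever $|A|\ge4$, and $k$-flow-connected whenever $k\ge4$.
\end{theorem}

The number $4$ cannot be lowered: two vertices joined by six edges form a graph that is neither $\Z_3$-flow-connected nor $3$-flow-connected~\cite[Theorem 2.1]{clswx}. Nor can 3-edge-cuts be allowed, since each group of order $4$ or $5$ fails on some 3-connected cubic graph; see~\cite{esperet} and~\cite[Observation 5.2]{clswx}. For somewhat larger groups, we can allow them.

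\begin{theorem}\label{bridgeless}
Every $2$-edge-connected graph is $A$-flow-connected whenever $|A|=8$ or $|A|\ge12$.
\end{theorem}

By the examples just mentioned, the best conceivable hypothesis here is $|A|\ge6$. We do not reach it: the orders $6,7,9,10,11$ remain open. We also prove nothing about integer flows in graphs with 3-edge-cuts.

Jaeger built his flows from two disjoint spanning trees, or from three spanning trees with no common edge. We grow such trees by the exchange argument of Edmonds~\cite{edmonds}, reconfiguring a given flow so that it stays compatible with them. Section~\ref{sec:forests} treats the trees and Section~\ref{sec:frames} treats the flows. There we repair values along fundamental cycles, as in~\cite{jaeger,jlpt}. When $A$ has too few subgroups, we pass to fractional flows and round them.

Sections~\ref{sec:four} and~\ref{sec:two} prove Theorems~\ref{main} and~\ref{bridgeless}. The groups $\Z_5$ and $\Z_5\times\Z_5$ need extra work. For $\Z_5$ we borrow two ideas: contracting a subgraph through which flow can be routed~\cite{esperet,clswx}, and creating a pair of edges that can be split off~\cite{goel}.

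We close this section with some notation. For $U\subseteq V(G)$, let $\partial(U)$ be the set of edges with exactly one end in $U$, and let $d(U):=|\partial(U)|$. A \emph{directed cycle} $C$ is a cycle with a direction of traversal, and $\chi_C$ is its signed incidence vector. To \emph{push $y$ along $C$} is to add $y\chi_C$. When we do so, we read values on $C$ in the direction of $C$. A push between two $A$-flows is a \emph{step}, and its \emph{value} is $y$.

\begin{obs}\label{twocut}
Let $\{e_1,e_2\}$ be an edge-cut of $G$. Each circulation on $G/e_2$ extends uniquely to $G$, with $e_2$ receiving the value of $e_1$ up to sign. Each push in $G/e_2$ extends to a push of the same value in $G$, and each edge-cut of $G/e_2$ is an edge-cut of $G$.
\end{obs}

Components can be treated separately. So it suffices to prove Theorem~\ref{main} for 4-edge-connected graphs and Theorem~\ref{bridgeless} for 3-edge-connected graphs.

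\section{Exchanging Edges among Forests}\label{sec:forests}

Throughout this section and the next, fix $j\in\{2,3\}$. We identify a forest with its edge set. A forest $F$ \emph{spans} an edge $e$ if the ends of $e$ are joined by a (possibly trivial) path in $F$. If also $e\notin F$, then $C(e,F)$ denotes the cycle in $F+e$.

A \emph{system} in a graph is a tuple $\bF=(F_1,\ldots,F_j)$ of forests such that no edge lies in all of them. An edge is \emph{spare} if it lies in at most $j-2$ of the forests. Suppose that $e\notin F_i$ is spare and spanned by $F_i$, and that $e'\in C(e,F_i)-e$. Replacing $F_i$ by $F_i+e-e'$ is an \emph{exchange}. It makes $e'$ spare, so it can be reversed. Let $R(\bF)$ be the set of edges that are spare in some system reachable from $\bF$ by exchanges. Our first lemma is the standard closure step in matroid partitioning~\cite{edmonds}.

\begin{lem}\label{closure}
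Suppose that, in every system reachable from $\bF$, each spare edge is spanned by all $j$ forests. Then each $F_i\cap R(\bF)$ spans every edge of $R(\bF)$.
\end{lem}
\begin{proof}
Let $R:=R(\bF)$, and let $e$ be spare in a reachable system $\bF'$. If $e\notin F_i'$, then every other edge of $C(e,F_i')$ can be made spare by one exchange, so this cycle lies in $R$. Hence $F_i'\cap R$ spans $e$. For the same reason, every exchange takes place on a cycle contained in $R$. So $F_i'\cap R$ and $F_i\cap R$ span the same edges.
\end{proof}

Call $G$ \emph{$j$-dense} if, for every partition of $V(G)$ into $t\ge2$ parts, the number $m$ of edges joining distinct parts satisfies
\begin{equation}\label{dense}
(j-1)m>j(t-1).
\end{equation}
Every 4-edge-connected graph is 2-dense, since $m\ge2t$. Every 3-edge-connected graph is 3-dense, since $m\ge3t/2$. The next lemma also follows from a theorem of Hanaka et al.~\cite{hanaka}; we give a short direct proof.

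\begin{lem}\label{trees}
In a $j$-dense graph, any two systems of spanning trees are joined by a sequence of exchanges.
\end{lem}
\begin{proof}
Apply exchanges to both systems, obtaining $\bF$ and $\bF'$ with $\sum_i|F_i\cap F_i'|$ maximum. Let $e$ be spare in $\bF$. If $e\in F_i'\setminus F_i$, then we can exchange $e$ into $F_i$ for an edge outside $F_i'$, increasing the sum. So $e$ is spare in $\bF'$ too. By symmetry, $e$ lies in no set $F_i\triangle F_i'$.

If $e\notin F_i$, then $C(e,F_i)=C(e,F_i')$. Otherwise we could exchange $e$ into both trees, each time removing an edge absent from the other tree, and again increase the sum. Thus every exchange in $\bF$ can be copied in $\bF'$. This gives another optimal pair, with the same sets $F_i\triangle F_i'$. By induction, no edge of $R:=R(\bF)$ lies in any $F_i\triangle F_i'$.

Partition $V(G)$ into the $t$ components of $(V(G),R)$. By Lemma~\ref{closure}, each $F_i$ connects each part, so it has at most $t-1$ edges between parts. Each edge between parts lies in $j-1$ trees. So~\eqref{dense} forces $t=1$. Now $F_i\subseteq R$, and hence $F_i=F_i'$.
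\end{proof}

\section{Flow Reconfiguration via Chains of Subgroups}\label{sec:frames}

In this section we attach to each forest $F_i$ a set $Y_i$ of values that can be pushed along it. We then show that every exchange can be accompanied by a reconfiguration of the flow. The outcome is Theorem~\ref{frame-thm}.

\subsection{Frames and Fractional Flows}

A \emph{frame of height $j$} for $A$ consists of a finite abelian group $\Gamma\supseteq A$, a strictly increasing chain of subgroups $0=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_j=\Gamma$, and sets $X_0,Y_j\subseteq\Gamma$ closed under negation. For $1\le i<j$, let
\[
X_i:=X_0+\Lambda_i\qquad\text{and}\qquad Y_i:=\Lambda_i\setminus\Lambda_{i-1}.
\]
We use two kinds of frame.
\begin{itemize}
\item In an \emph{exact} frame, $\Gamma=A$, the chain is arbitrary, $X_0=\{0\}$, and $Y_j=A\setminus\Lambda_{j-1}$.
\item In a \emph{fractional} frame, $A=B\times\Z_k$ and $\Gamma=B\times(\frac1N\Z/k\Z)$. We let $\theta:=k/N$ and require $\theta\ge5/4$. We take $X_0=\{0\}\times(-\theta,\theta)$ and $Y_j=\{(0,\pm1/N)\}$. There are two variants. Either $B$ is trivial, $N=2^j$, and $\Lambda_i$ is generated by $k/2^i$ for $1\le i<j$; or $B$ is nontrivial, $j=3$, $N=4$, $\Lambda_1=B\times\{0\}$, and $\Lambda_2=B\times\{0,k/2\}$.
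\end{itemize}
A frame is \emph{wide} if it is exact or has $\theta\ge3/2$. Every frame has the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item If $1\le i<j$, $y\in Y_i$, and $a\in X_{i-1}$, then $a+y\notin X_{i-1}$.
\item If $y\in Y_i$, $0\le d\le i-2$, $a\notin X_d$, and $a+y\in X_d$, then $a\notin X_{i-1}$.
\item We have $X_{j-1}\ne\Gamma$. The set $Y_j\cup\Lambda_{j-1}$ generates $\Gamma$ and contains the difference of any two elements outside $X_{j-1}$.
\end{enumerate}
For exact frames these are immediate. In a fractional frame, the translates of $X_0$ by $\Lambda_{j-1}$ are pairwise disjoint. This gives (F1), and hence (F2) for $i<j$. The elements missed by these translates are those whose last coordinate is an odd multiple of $\theta$. They form one coset of $\Lambda_{j-1}$, which gives (F3). Finally, if $a\notin X_d$ and $a\pm(0,1/N)\in X_d$, then $a$ lies in this coset. This gives (F2) for $i=j$.

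A value is \emph{good} if it lies outside $X_0$. In an exact frame, \emph{legal} means nonzero. In a fractional frame, a value is \emph{legal} if it lies outside $\{0\}\times(-1,1)$. A legal value that is not good is \emph{shallow}. We use the same words for edges, and call a circulation legal or good if all its values are.

For legal $\Gamma$-valued circulations, write $\varphi\approx\psi$ if they are joined by a sequence of pushes through legal circulations, where each push has its value in $A$ or, in a fractional frame, in $Y_j$. In an exact frame, this is just equivalence of $A$-flows. In a fractional frame, a \emph{rounding} of $\varphi$ is an $A$-valued circulation $\varphi+(0,\eta)$, where $\eta$ is a real circulation with $|\eta(e)|<1$ for all $e$.

\begin{lem}[Rounding]\label{rounding}
In a fractional frame, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every legal $\varphi$ has a rounding. Moreover, $0$ is a convex combination of the circulations $\eta$ that give roundings of $\varphi$.
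\item Every rounding $g$ of a legal $\varphi$ is an $A$-flow, and $g\approx\varphi$.
\item If $f$ and $g$ are $A$-flows with $f\approx g$, then $f$ and $g$ are equivalent. Each step needed has value $(0,\pm1)$ or the value of an $A$-valued push in the given sequence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Lift the last coordinate of $\varphi$ to a real function $x$. Its net outflow at each vertex is an integer. Consider the polytope of real circulations $\eta$ with $\lfloor x\rfloor\le x+\eta\le\lceil x\rceil$. It contains $0$. Since incidence matrices of digraphs are totally unimodular, $x+\eta$ is integral at each of its vertices.

(2) The integer circulation $N\eta$ is a sum of vectors $\chi_C$, each agreeing with it in sign on $C$. Pushing $(0,1/N)$ along these cycles moves every value monotonically to its rounded value. All values stay legal, since the ends of the interval $(-1,1)$ are integers.

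(3) We follow the sequence with roundings. Let $\varphi'=\varphi+y\chi_C$ be one of its pushes. If $y\in A$, then adding $y\chi_C$ to a rounding of $\varphi$ gives a rounding of $\varphi'$. If $y=(0,\pm1/N)$, then on each edge the last coordinates of $\varphi$ and $\varphi'$ lie in a common interval $[m,m+1]$ with $m\in\Z$. So any roundings of $\varphi$ and $\varphi'$ differ by $(0,\zeta)$, where $\zeta$ is an integer circulation with values in $\{0,\pm1\}$. We decompose $\zeta$ into edge-disjoint directed cycles and push along them one at a time. Finally, an $A$-flow is its own unique rounding.
\end{proof}

\begin{lem}\label{safe}
Let $\varphi$ be legal, let $y\in\Gamma$, and let $\varphi':=\varphi+y\chi_C$. Suppose that all edges of $C$ are good in $\varphi'$. If the frame is wide, or if all edges of $C$ are also good in $\varphi$, then $\varphi\approx\varphi'$.
\end{lem}
\begin{proof}
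This is trivial for exact frames. Otherwise write $y=y'+(0,\delta)$ with $y'\in A$ and $|\delta|\le1/2$. If $\theta\ge3/2$, then we push $y'$, and afterwards push $(0,\delta)$ in increments of $1/N$. Each value reached on $C$ is within $1/2$ of a good value in the last coordinate, so it is legal. In the other case, write $\delta=\delta_1+\delta_2$ with $\delta_1,\delta_2\in\frac1N\Z$ of absolute value at most $1/4$. Push $(0,\delta_1)$ in increments, then $y'$, then $(0,\delta_2)$ in increments. Now each value reached is within $1/4$ of a good value, and $\theta\ge5/4$.
\end{proof}

\subsection{Extremal States}

Given a system $\bF$, the \emph{depth} $\dep(e)$ of an edge is the largest $d\ge0$ such that $e$ lies in each of $F_1,\ldots,F_d$. Thus $\dep(e)\le j-1$, and no edge of $F_i$ has depth $i-1$.

Fix a frame, a subgraph $H$ of $G$, and a legal circulation $\varphi_0$ on $G$. A \emph{state} is a pair $(\varphi,\bF)$ such that
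\begin{itemize}
\item $\varphi\approx\varphi_0$, and $\varphi=\varphi_0$ outside $H$;
\item $\bF$ is a system in the graph formed by $V(H)$ and the good edges of $H$; and
\item $\varphi(e)\notin X_{\dep(e)}$ for every good edge $e$ of $H$.
\end{itemize}
States exist, since the forests may be empty. A state is \emph{extremal} if it lexicographically maximizes
\[
(\text{number of good edges of }H,\ |F_1|,\ \ldots,\ |F_j|).
\]
A \emph{move} is a push of some $y\in Y_i$ along a cycle $C(e_0,F_i)$, with $e_0$ a good edge of $H$, after which every edge $e$ of this cycle has its value outside $X_{\dep(e)}$. By Lemma~\ref{safe}, a move takes an extremal state to an extremal state.

The next lemma is the heart of the proof. An edge that obstructs a push can either be repaired using an earlier forest, or be added to that forest.

\begin{lem}[Repair Lemma]\label{repair}
Let $(\varphi,\bF)$ be extremal, let $y\in Y_i$, and let $C$ be a directed cycle in $H$.
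\begin{enumerate}[label=\textup{(\alph*)}]
\item Moves lead to a circulation $\varphi'\equiv\varphi\pmod{\Lambda_{i-1}}$ such that $\varphi'(e)+y\notin X_{\dep(e)}$ for every good edge $e$ of $C$ with $\dep(e)\ne i-1$.
\item Suppose that $C=C(e_0,F_i)$ for a good edge $e_0$, and that $\dep(e_0)\le i-2$ or $\varphi(e_0)+y\notin X_{i-1}$. Then moves lead to a circulation congruent to $\varphi+y\chi_C$ modulo $\Lambda_{i-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $i$. Part (b) follows from (a), since pushing $y$ along $C$ is a move from $\varphi'$. Indeed, only $e_0$ can have depth $i-1$, and $X_{i-1}$ is invariant under $\Lambda_{i-1}$.

For (a), call a good edge $e$ of $C$ \emph{blocked} if its current value plus $y$ lies in $X_{\dep(e)}$. An edge of depth at least $i$ is never blocked, because $y\in\Lambda_i$. We treat the edges of depth at most $i-2$ in order of nonincreasing depth. Let $e$ be the current edge, with depth $d$ and value $a$, and suppose that it is blocked. By (F2), $a\notin X_{i-1}$.

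We claim that $F_{d+1}$ spans $e$. If not, add $e$ to $F_{d+1}$, and delete it from $F_i$ if it lies there. Its new depth is at most $i-1$, so we again have a state. This contradicts extremality.

Choose $y'\in Y_{d+1}$, and direct $C':=C(e,F_{d+1})$ to agree with $C$ on $e$. Since $a\notin X_{d+1}$, we have $a+y'\notin X_d$. So (b), for the index $d+1$, lets us add $y'\chi_{C'}$ modulo $\Lambda_d$. Now $e$ is not blocked, by (F1). Edges of greater depth change by elements of $\Lambda_{d+1}$. Other edges of depth $d$ are not in $F_{d+1}$, so they change by elements of $\Lambda_d$. Hence no edge treated earlier becomes blocked. All changes lie in $\Lambda_{d+1}\subseteq\Lambda_{i-1}$.
\end{proof}

\begin{lem}\label{entry}
Let $(\varphi,\bF)$ be extremal. Every spare edge is spanned by all $j$ forests. If $\bF'$ arises from $\bF$ by an exchange, then moves lead to a circulation $\varphi'$ such that $(\varphi',\bF')$ is an extremal state. In particular, Lemma~\ref{closure} applies to $\bF$.
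\end{lem}
\begin{proof}
Let $e\notin F_i$ be spare, and let $d'$ be the depth that $e$ would have if added to $F_i$. It suffices to bring the value of $e$ outside $X_{d'}$ by moves. If $F_i$ did not span $e$, we could then add $e$ to $F_i$, contradicting extremality. And any exchange of $e$ into $F_i$ then gives a state, since the depth of the edge removed does not increase.

If $d'=\dep(e)$, there is nothing to do. Otherwise $i=\dep(e)+1\le d'\le j-1$. Let $m:=d'+1$. We have $e\notin F_m$, and adding $e$ to $F_m$ would not change its depth. So $F_m$ spans $e$, by extremality. Since $\dep(e)\le m-2$, Lemma~\ref{repair}(b) lets us repeatedly change the value of $e$, modulo $\Lambda_{m-1}$, by arbitrary elements of $Y_m$. Thus we can leave $X_{m-1}$, by (F1) if $m<j$ and by (F3) if $m=j$.
\end{proof}

\subsection{Connecting All Flows}

In this subsection we take $H=G$.

\begin{lem}\label{spanning}
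Let $G$ be $j$-dense. If the frame is wide or $\varphi_0$ is good, then in every extremal state $(\varphi,\bF)$ the circulation $\varphi$ is good and each $F_i$ is a spanning tree.
\end{lem}
\begin{proof}
Let $\Sh$ be the set of shallow edges. We first show that $F_i\cup\Sh$ is a forest for each $i<j$. Suppose that it contains a cycle $C$. Then $C$ has a shallow edge, so $\varphi_0$ is not good and the frame is wide. Choose $y\in Y_i$, apply Lemma~\ref{repair}(a), and push $y$ along $C$. The good edges of $C$ lie in $F_i$, so they stay good. The shallow edges of $C$ had values in $X_0\subseteq X_{i-1}$, so they become good by (F1). By Lemma~\ref{safe}, this contradicts extremality.

Partition $V(G)$ into the $t$ components of $(V(G),R(\bF))$. By Lemmas~\ref{entry} and~\ref{closure}, each of the $j$ forests
\[
F_1\cup\Sh,\ \ldots,\ F_{j-1}\cup\Sh,\ F_j
\]
connects each part, so it has at most $t-1$ edges between parts. Every edge between parts, good or shallow, lies in $j-1$ of these forests. By~\eqref{dense}, $t=1$. So each $F_i$ is a spanning tree. Since $F_1\cup\Sh$ is a forest, $\Sh=\emptyset$.
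\end{proof}

\begin{theorem}\label{frame-thm}
Let $G$ be $j$-dense, and fix a frame of height $j$ for $A$. Any two good circulations on $G$ are related by $\approx$. If the frame is wide, then so are any two legal circulations, and hence $G$ is $A$-flow-connected.
\end{theorem}
\begin{proof}
Take an extremal state for each of the two circulations. By Lemma~\ref{spanning}, both are good and have spanning trees as their forests. By Lemmas~\ref{trees} and~\ref{entry}, we may assume that they are $(\varphi,\bF)$ and $(\psi,\bF)$, with the same system $\bF$.

Suppose that $\varphi\equiv\psi\pmod{\Lambda_i}$, as holds for $i=j$. We use moves to obtain $\varphi\equiv\psi\pmod{\Lambda_{i-1}}$. For each $e\notin F_i$ in turn, we arrange that $\varphi(e)\equiv\psi(e)\pmod{\Lambda_{i-1}}$ by applying Lemma~\ref{repair}(b) to $C(e,F_i)$. This does not change any other edge outside $F_i$ modulo $\Lambda_{i-1}$.

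If $\dep(e)\le i-2$, then we may use any sequence of elements of $Y_i$, and these generate $\Lambda_i$ modulo $\Lambda_{i-1}$. If $\dep(e)=i-1$, then $y:=\psi(e)-\varphi(e)$ lies in $Y_i\cup\Lambda_{i-1}$; for $i=j$ this is (F3). If $y\in Y_i$, then one application suffices, and it is allowed because $\psi(e)\notin X_{i-1}$.

At the end, $\varphi-\psi$ modulo $\Lambda_{i-1}$ is a circulation supported on the tree $F_i$, so it is zero. Repeating this for $i=j,\ldots,1$ gives $\varphi=\psi$. The last assertion follows from Lemma~\ref{rounding}(3).
\end{proof}

\section{$A$-Flow-connectedness of 4-Edge-connected Graphs}\label{sec:four}

Every abelian group of order at least $4$, except $\Z_5$, has a wide frame of height $2$. So most of the work left for Theorem~\ref{main} concerns $\Z_5$.

\subsection{The Group $\Z_5$}

Here we use the fractional frame of height $2$ with $\Gamma=\frac14\Z/5\Z$. The legal values form the interval $[1,4]$, the good values form $[\frac54,\frac{15}4]$, and the shallow values are $\pm1$. We call the values $\frac54$ and $\frac{15}4$ \emph{deep}. In every state, the edges of $F_1$ are deep.

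\begin{prop}\label{five}
If $G$ has no edge-cut of size $1$ or $3$, then every legal circulation on $G$ is related by $\approx$ to a good one.
\end{prop}
\begin{proof}
Let $G$ be a counterexample with fewest edges and no isolated vertices. By Lemma~\ref{rounding}, some $\Z_5$-flow $f$ on $G$ is related to no good circulation. Clearly $G$ is connected and loopless. By Observation~\ref{twocut}, it is 4-edge-connected.

\medskip\noindent\textbf{Claim 1.} \emph{There are no edge-disjoint trees $T_1,T_2$ in $G$, on a common set of at least two vertices, such that some $\varphi\approx f$ is deep on $T_1$. Moreover, $G$ is simple.}

\smallskip
Suppose that such trees exist. Let $e\in T_2$ have value $1$ or $\frac54$ in some direction. Push $\frac14$, then $2$, then $\frac14$ along $C(e,T_1)$ in that direction. The values on this cycle change as follows:
\[
\tfrac54\to\tfrac32\to\tfrac72\to\tfrac{15}4,\qquad
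\tfrac{15}4\to4\to1\to\tfrac54,\qquad
1\to\tfrac54\to\tfrac{13}4\to\tfrac72.
\]
All of them are legal, $T_1$ stays deep, and $e$ changes by $\frac52=-\frac52$. Thus we can \emph{normalize} any edge of $T_2$, meaning that we bring its value in a prescribed direction into $[\frac32,\frac{15}4]$. This changes no other edge outside $T_1$.

Let $G':=G/(T_1\cup T_2)$. By minimality, pushes in $G'$ take the restriction of $\varphi$ to a good circulation. We may assume that each has value $\frac14$ or $2$, since a push of $1$ between legal circulations splits into four pushes of $\frac14$. We lift these pushes to $G$, keeping $T_1$ deep.

A push whose cycle is also a cycle of $G$ lifts directly. Otherwise its cycle is a path $Q$ of $G$ from $v$ to $u$, where $u,v$ are distinct vertices of the trees. Let $P_i$ be the path from $u$ to $v$ in $T_i$, and normalize the edges of $P_2$ in the direction of $P_2$. A push of $\frac14$ now lifts to $Q\cup P_2$. For a push of $2$, let $D$ be the closed trail formed by $P_1$ and the reverse of $P_2$; it is a union of edge-disjoint directed cycles. Push $\frac14$ along $D$, then $2$ along $Q\cup P_1$, then $\frac14$ along $D$. The values on $P_1$ change as displayed above, and those on $P_2$ drop by $\frac12$ in total. So all values stay legal. After lifting every push, we normalize $T_2$ and obtain a good circulation, a contradiction.

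Now suppose that $e_1$ and $e_2$ are parallel. There are two ways to make $e_1$ deep by changing $f$ on these two edges. The resulting values on $e_2$ differ by $\frac52$, so one choice gives a legal circulation $\varphi$. A rounding of $\varphi$ agrees with $f$ outside $\{e_1,e_2\}$, so $\varphi\approx f$. This contradicts the first part, with $T_i=\{e_i\}$.\hfill$\lozenge$

\medskip
If $G$ has a 5-edge-cut, let $W$ be a minimal vertex set with $|W|\ge2$ and $d(W)=5$. Otherwise let $W:=V(G)$. A vertex of degree $4$ is \emph{balanced} in a $\Z_5$-flow if its outward values are $a,-a,b,-b$ for some $a,b$.

\medskip\noindent\textbf{Claim 2.} \emph{No vertex of $W$ is balanced in a $\Z_5$-flow $g\approx f$.}

\smallskip
Suppose that $v\in W$ has edges $e_1,e_2,e_3,e_4$ with outward values $a,-a,b,-b$. Form $G'$ by deleting $v$ and replacing each of the paths $e_1e_2$ and $e_3e_4$ by one edge. Then $g$ induces a flow on $G'$. Each cycle of $G'$ gives one cycle or two edge-disjoint cycles of $G$, so pushes in $G'$ lift to $G$. By minimality, $G'$ has an edge-cut of size $1$ or $3$, say with sides $U$ and $U'$.

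Adding $v$ to a suitable side gives an edge-cut of the same size in $G$, unless (up to symmetry) $e_1,e_2$ go to $U$ and $e_3,e_4$ go to $U'$. So this case occurs, and $d(U)=d(U')=5$. In particular, $d(W)=5$. The set $\overline W:=V(G)\setminus W$ is partitioned by $U$ and $U'$. So we may assume that $d(\overline W\cap U)$ is odd, and hence at least $5$. By submodularity, $d(\overline W\cup U)\le5$. This number is odd, so $d(W\setminus U)=5$.

The set $W\setminus U$ contains $v$, and it is not $\{v\}$, since $v$ has degree $4$. The minimality of $W$ gives $W\cap U=\emptyset$. Hence $e_1,e_2\in\partial(W)$, so $d(W-v)$ is odd and at most $5$. Therefore $d(W-v)=5$, and $e_3,e_4$ both go to $W-v$. By minimality again, $|W-v|=1$. So $e_3$ and $e_4$ are parallel, contradicting Claim~1.\hfill$\lozenge$

\medskip
Four nonzero elements of $\Z_5$ that sum to zero, with no two opposite, are $c,c,c,2c$ for some $c$. So, in each flow $g\approx f$, every vertex of degree $4$ in $W$ has outward values of this form. We will use the following fact.
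\begin{itemize}
\item[$(*)$] If one of $c,c,c,2c$ increases by $2c$, another decreases by $2c$, and no zero arises, then the vertex becomes balanced.
\end{itemize}
Indeed, the result is $3c,-c,c,2c$ or $-c,c,c,4c$.

Let $H$ be the subgraph induced by the vertices of $W$ with degree at least $5$ in $G$. Let $n:=|W|$ and $h:=|V(H)|$. For $i\in\{1,2\}$, let $E_i$ be the set of edges of $G[W]$ outside $H$ on which $f$ is $\pm i$. Take an extremal state $(\varphi,\bF)$ for $H$ and $\varphi_0=f$. No good edge of $H$ is spare. Otherwise, by Lemmas~\ref{entry} and~\ref{closure}, a component of $R(\bF)$ would give trees forbidden by Claim~1. Thus $E(H)$ is the disjoint union of $F_1$, $F_2$, and the set $\Sh$ of shallow edges of $H$.

By Lemma~\ref{rounding}(1), there is a random rounding of $\varphi$ with $\eta$ of mean zero. It takes each deep edge to $\pm1$ with probability $3/4$. So we can fix a rounding $g$ such that the set $L:=\{e\in F_1:g(e)\neq\pm1\}$ has size at most $|F_1|/4$.

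\medskip\noindent\textbf{Claim 3.} \emph{Both $S_1:=E_1\cup\Sh\cup(F_1\setminus L)$ and $S_2:=E_2\cup F_2$ are forests.}

\smallskip
Let $C$ be a cycle in $S_1$. All values of $g$ on $C$ are $\pm1$, so $g':=g+2\chi_C$ is a flow and $g'\approx f$. If $C$ meets $E_1$, then it passes through a vertex of degree $4$ in $W$, at which $c=\pm1$. By $(*)$, this vertex is balanced in $g'$, contradicting Claim~2. So $C$ lies in $H$, and it has a shallow edge. Let $\varphi':=\varphi+\frac52\chi_C$. All edges of $C$ are good in $\varphi'$. Write $g=\varphi+\eta$. Since $|\eta|\le\frac14$ on $C$, the flow $g'=\varphi'+\eta-\frac12\chi_C$ is a rounding of $\varphi'$. So $\varphi'\approx f$, contradicting extremality.

Now let $C$ be a cycle in $S_2$. It meets $E_2$, so it passes through a vertex $v\in W$ of degree $4$, at which $c=\pm2$. The edges of $C$ are good, so $\varphi+\frac14\chi_C$ is legal and related to $f$. By Lemma~\ref{rounding}(1), some rounding of it rounds up the edge of $C$ leaving $v$. Compared with $f$, two outward values at $v$ have changed by $+1$ and $-1$, and the other two are unchanged. Since $2c=\mp1$, fact $(*)$ again contradicts Claim~2.\hfill$\lozenge$

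\medskip
The sets $S_1,S_2,L$ partition $E(G[W])$. Hence
\begin{equation}\label{count}
4n+h-d(W)\le2|E(G[W])|\le4n-4+2|L|.
\end{equation}
If $d(W)=0$, then $h+4\le2|L|\le h/2$, which is absurd. So $d(W)=5$, and $h\ge1$ by parity. Now $h-1\le2|L|\le(h-1)/2$, so $h=1$. Thus $H$ has no edges, equality holds throughout~\eqref{count}, and $E_1$ and $E_2$ are spanning trees of $G[W]$.

Take a vertex $v\in W$ of degree $4$, with outward values $c,c,c,2c$ in $f$. Both trees reach $v$, so the edge $e$ with value $2c$ lies in one of them. The other tree $T$ has all its values in $\{c,-c\}$. Push $2c$ along $C(e,T)$, directed to leave $v$ by $e$. This creates no zero, so $v$ becomes balanced by $(*)$. This final contradiction completes the proof.
\end{proof}

\subsection{Integer Flows}

Tutte~\cite{tutte} proved that every $\Z_k$-valued circulation is the residue of an integer circulation whose values have absolute value less than $k$. The following consequence is due to Goel~\cite{goel}; we include a proof for completeness.

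\begin{lem}\label{lift}
If all $\Z_k$-flows on $G$ are joined by steps with values in $\{\pm1,\pm2\}$, then $G$ is $k$-flow-connected.
\end{lem}
\begin{proof}
Two $k$-flows with the same residue differ by $k$ times a sum of edge-disjoint directed cycles, so they are equivalent. It remains to lift each step from $f$ to $f+c\chi_C$, where $c\in\{1,2\}$. Use Tutte's theorem to lift $f+(c-1)\chi_C$ to an integer circulation $M$. The circulations $M-(c-1)\chi_C$ and $M+\chi_C$ have absolute values at most $k$, and their residues are nowhere zero. So they are adjacent $k$-flows with the required residues.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Observation~\ref{twocut}, we assume that $G$ is 4-edge-connected, and hence 2-dense. If $|A|$ is composite, then $A$ has an exact frame of height $2$. If $A=\Z_k$ with $k\ge7$, then its fractional frame of height $2$ is wide. In both cases Theorem~\ref{frame-thm} applies. For $A=\Z_5$, combine Proposition~\ref{five}, the first part of Theorem~\ref{frame-thm}, and Lemma~\ref{rounding}(3).

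For integer flows, we verify the hypothesis of Lemma~\ref{lift}. For $k=5$, every step has value $\pm1$ or $\pm2$, so we are done. For other $k$, note that the proof of Theorem~\ref{frame-thm} uses only (F1)--(F3), and changes circulations only by moves and by the one push in Lemma~\ref{spanning}. So it remains valid if we restrict the $A$-valued pushes in the definition of $\approx$ to any symmetric set of values that suffices to carry these out.

Let $k$ be even. Take the exact frame with $\Lambda_1=2\Z_k$, but reduce $Y_2$ to $\{\pm1\}$. Properties (F1)--(F3) still hold, and there are no shallow edges. In a move with $y\in Y_1$, all edges of the cycle except $e_0$ have odd values. The value of $e_0$ is either odd, or changes between two of $2,4,\ldots,k-2$. So this move splits into steps with values $\pm2$, as needed.

Let $k\ge7$ be odd, and take the fractional frame. Here $Y_1=\{k/2\}$ and $Y_2=\{\pm1/4\}$. By the proof of Lemma~\ref{safe}, the only $A$-valued pushes needed have values $\pm(k+1)/2$. By Lemma~\ref{rounding}(3), all $\Z_k$-flows are joined by steps with values $\pm1$ and $\pm(k+1)/2$. Multiplication by $2$ permutes the $\Z_k$-flows and turns these values into $\pm2$ and $\pm1$.
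\end{proof}

\section{$A$-Flow-connectedness of 2-Edge-connected Graphs}\label{sec:two}

Among the groups in Theorem~\ref{bridgeless}, only $\Z_5\times\Z_5$ lacks a wide frame of height $3$. We handle it by clearing the 3-edge-cuts and then applying Proposition~\ref{five}.

\subsection{The Group $\Z_5\times\Z_5$}

In this subsection $A=\Z_5\times\Z_5$ and graphs are loopless. We write $G/U$ for the graph obtained by identifying the vertices of $U$ and deleting loops. An edge set is \emph{covered} by an $A$-flow if some edge in it has nonzero first coordinate. A step with value $y$ is \emph{clean} if no edge of its cycle has its value in the subgroup $\langle y\rangle$.

In a 3-edge-connected graph, two 3-edge-cuts never cross. Otherwise, by submodularity, all four corners would have $d=3$, and a side formed by two corners would have $d$ even. So if $d(U)=3$, then every 3-edge-cut of $G$ is an edge-cut of $G/U$ or of $G/\overline U$, where $\overline U:=V(G)\setminus U$.

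\begin{lem}\label{cover}
Let $G$ be $3$-edge-connected, let $z$ be a vertex of degree $3$, and let $f$ be an $A$-flow covering $\partial(z)$. Then clean steps along cycles avoiding $z$ take $f$ to a flow that covers every $3$-edge-cut.
\end{lem}
\begin{proof}
We use induction on $|V(G)|$. First suppose that $d(U)=3$ for some $U$ with $z\notin U$ and $|U|,|\overline U|\ge2$. Apply the induction hypothesis to $G/U$. We claim that each clean step in $G/U$, with value $y$ say, lifts to a clean step in $G$.

Let $K$ be the set of edges of $G$ whose current value is not in $\langle y\rangle$. It is the support of a circulation in $A/\langle y\rangle$, so no edge-cut contains exactly one edge of $K$. Hence each component of $K\cap G[U]$, viewed as a graph on $U$, meets either none or at least two of the edges in $K\cap\partial(U)$. As there are at most three such edges, they all meet the same component. So we can route the cycle through that component, which proves the claim.

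After these steps, $\partial(U)$ is covered. Now apply the induction hypothesis to $G/\overline U$, with the new vertex as $z$. These steps lie within $G[U]$, so all 3-edge-cuts end up covered.

We may now assume that every 3-edge-cut is $\partial(v)$ for some vertex $v$. Let $y$ be the value of an edge at $z$ with nonzero first coordinate, and define $K$ as above. Then $K$ is bridgeless, and $z$ has degree $0$ or $2$ in $K$. Pushing a nonzero multiple of $y$ along a cycle of $K$ is a clean step and does not change $K$. Edges outside $K$ have nonzero first coordinate. So we need only cover $\partial(v)$ for the vertices $v$ of degree $3$ in $K$.

Take an ear decomposition of each component of $K$, beginning with a cycle through $z$ if the component contains $z$. Every vertex of degree $3$ in $K$ is an end of an ear that is a path. We treat these ears in reverse order. Complete the current ear $P$ to a cycle, using a path in the earlier ears that avoids $z$. This is possible because the earlier ears form a 2-edge-connected graph in which $z$, if present, has degree $2$. Push a multiple of $y$ along this cycle so that the first and last edges of $P$ get nonzero first coordinates. At most two of the five multiples fail. No later push uses $P$, so the cuts at both ends of $P$ stay covered.
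\end{proof}

\subsection{Proof of Theorem~\ref{bridgeless}}

\begin{proof}
By Observation~\ref{twocut}, we assume that $G$ is 3-edge-connected, and hence 3-dense. We may delete loops, since their values can be changed independently. If $|A|$ is a product of at least three primes, not necessarily distinct, then $A$ has an exact frame of height $3$. This includes the case $|A|=8$. Otherwise $A$ is $\Z_k$ with $k\ge12$, or $\Z_p\times\Z_p$ with $p\ge5$ prime. The fractional frames of height $3$ for these groups have $\theta=k/8$ and $\theta=p/4$, respectively. They are wide unless $p=5$. So Theorem~\ref{frame-thm} handles every group except $\Z_5\times\Z_5$.

Let $f$ and $g$ be two flows for this group. If $G$ has no 3-edge-cut, then Theorem~\ref{main} applies. Otherwise fix a 3-edge-cut $\partial(U)$. Since $A$ has six subgroups of order $5$, we can choose coordinates on $A$ so that both $f$ and $g$ cover $\partial(U)$. Apply Lemma~\ref{cover} to $G/U$ and to $G/\overline U$, each time with the new vertex as $z$. Thus we may assume that $f$ and $g$ cover every 3-edge-cut of $G$.

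Let $G'$ be obtained by contracting all edges on which $f$ has nonzero first coordinate, keeping any other edges that become loops. Then $G'$ has no edge-cut of size $1$ or $3$, and the second coordinate of $f$ is a $\Z_5$-flow on $G'$. By Proposition~\ref{five}, pushes take this flow to a good circulation. Complete each cycle used to a cycle of $G$ by adding contracted edges, and perform the same pushes in the second coordinate. The contracted edges keep their nonzero first coordinates, so they are good throughout.

Hence, in the fractional frame of height $3$, the flow $f$ is related by $\approx$ to a good circulation. The same holds for $g$. By Theorem~\ref{frame-thm} and Lemma~\ref{rounding}(3), $f$ and $g$ are equivalent.
\end{proof}

\end{document}
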